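# A short proof of Landau damping and scattering in Gevrey‑3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionescu, Pausader, Wang and Widmayer proved nonlinear Landau damping for the Vlasov–Poisson system on $\mathbb T^d\times\mathbb R^d$ at the critical Gevrey‑3 regularity. They also obtained two-sided Lipschitz estimates and constructed the wave and scattering operators. We derive all of these results from a single contraction for the electric field. Plasma echoes are controlled by one pointwise inequality, and the linear theory reduces to a Neumann series in $L^2$. The proof needs no bootstrap, no nonlinear local theory, and no separate treatment of the final state problem.

## 1. Introduction

### 1.1 Setting

Let $d\ge1$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. A real perturbation $f$ of a real homogeneous equilibrium $M(v)$ solves
$$\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v(M+f)=0,\qquad E=\nabla_x\Delta_x^{-1}\rho,\qquad \rho=\int f\,dv .$$
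We write $p=(k,\xi)\in\mathbb Z^d\times\mathbb R^d$, $\langle p\rangle=(1+|p|^2)^{1/2}$ and $\hat h(p)=\iint h\,e^{-ik\cdot x-i\xi\cdot v}dx\,dv$. For $k\neq0$ put
$$q_k(t)=(k,tk),\qquad (\Pi h)_k(t)=\hat h(t,q_k(t)).$$
Note that $|q_k(t)|=|k|\langle t\rangle$. Any family $\rho=(\rho_k(t))_{k\ne0}$ with $\rho_{-k}=\overline{\rho_k}$ defines a real field and a transport operator:
$$E=\sum_{k\neq0}E_k(t)e^{ik\cdot x},\qquad E_k=\frac{-ik\,\rho_k}{(2\pi)^d|k|^2},\qquad T_\rho=E(t,x+tv)\cdot(\nabla_v-t\nabla_x).$$
The profile $g(t,x,v)=f(t,x+tv,v)$ then solves
$$\partial_tg+T_\rho(M+g)=0,\qquad \rho=\Pi g. \tag{1.1}$$
In Fourier variables,
$$\widehat{T_\rho h}(p)=i\sum_{l\ne0}E_l\cdot(\xi-tk)\,\hat h(p-q_l(t)),\qquad
\widehat{T_\rho M}(p)=\mathbf 1_{k\ne0}\,\rho_k\frac{k\cdot(\xi-tk)}{|k|^2}\hat M(\xi-tk). \tag{1.2}$$
Both expressions vanish at $p=0$, so $\iint g\,dx\,dv$ is conserved.

Let $d'=\lfloor d/2\rfloor+1$. For a weight $W(p)>0$ set
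$$\|h\|_W^2=\sum_{|\alpha|\le d'}\|W\partial_\xi^\alpha\hat h\|^2_{L^2(\mathbb Z^d\times\mathbb R^d)}.$$
When $W=e^{\lambda\langle p\rangle^{1/3}}$ we write $\|h\|_\lambda$, and $\mathcal G^\lambda$ denotes the corresponding space of real functions. It is the space $\mathcal G^{\lambda,1/3}_{d'}$ used in [IPWW], with an equivalent norm. For densities we write $\|\rho(t)\|_\lambda=\|e^{\lambda\langle k\rangle^{1/3}}\rho_k(t)\|_{\ell^2(k\neq0)}$.

Put $K_k(t)=t\hat M(tk)$. We assume that, for some $\lambda_0\in(0,1]$ and $B,\vartheta>0$,
$$\|\nabla_vM\|_{\lambda_0}\le B,\qquad \Big|1+\int_0^\infty e^{-\zeta t}K_k(t)\,dt\Big|\ge\vartheta\quad(k\ne0,\ \operatorname{Re}\zeta\ge0). \tag{H}$$
The second condition is the Penrose criterion. The hypotheses of [IPWW] imply (H) with $B=C_d/\vartheta$.

### 1.2 The theorem

Parts (i) and (ii) below are the main theorem of [IPWW], their Theorem 1.1. Parts (iii) and (iv) are their Theorems 1.2 and 1.3.

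**Theorem A.** *Assume (H). There are $\bar\kappa>0$ and $C\in[1,1/\bar\kappa]$, depending only on $d,\lambda_0,B,\vartheta$, such that the following holds for all data $a,\tilde a$ with zero integral and $\mathcal G^{\lambda_0}$ norm at most $\bar\kappa$.*

*(i) Equation (1.1) has a unique solution $g\in C([0,\infty);\mathcal G^{3\lambda_0/4})$ with $g(0)=a$. It has zero integral, and there is $g_\infty\in\mathcal G^{3\lambda_0/4}$ with*
$$\|\rho(t)\|_{\lambda_0/2}+\|g(t)-g_\infty\|_{\lambda_0/2}\le C\|a\|_{\lambda_0}\,e^{-\lambda_0\langle t\rangle^{1/3}/4}. \tag{1.3}$$

*(ii) The solutions with data $a$ and $\tilde a$ satisfy, for $0\le t\le\infty$,*
$$C^{-1}\|a-\tilde a\|_{\lambda_0/2}\le\|g(t)-\tilde g(t)\|_{3\lambda_0/4}\le C\|a-\tilde a\|_{\lambda_0}. \tag{1.4}$$
*In particular, $a\mapsto g_\infty$ is Lipschitz and injective.*

*(iii) There is a unique solution in $C([0,\infty);\mathcal G^{3\lambda_0/4})$ that tends to $a$ in $\mathcal G^{3\lambda_0/4}$ as $t\to\infty$. These solutions also satisfy (1.4).*

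*(iv) There is a unique solution in $C(\mathbb R;\mathcal G^{\lambda_0/2})$ that tends to $a$ in $\mathcal G^{\lambda_0/2}$ as $t\to-\infty$. It has a limit $g_\infty$ in that space as $t\to\infty$, and*
$$C^{-1}\|a-\tilde a\|_{\lambda_0/4}\le\|g_\infty-\tilde g_\infty\|_{\lambda_0/2}\le C\|a-\tilde a\|_{\lambda_0}.$$

We prove one statement that contains all four parts. Time intervals $J$ lie in $\overline{\mathbb R}=[-\infty,\infty]$. Equations are imposed at finite times, and continuity at an infinite endpoint means convergence.

**Theorem B.** *Assume (H) and let $0<\lambda'<\lambda\le\lambda_0$. There are $\kappa,C>0$, depending only on $d,\lambda,\lambda',B,\vartheta$, with the following properties.*

*(a) If $t_0\in\overline{\mathbb R}$ and $\|a\|_\lambda\le\kappa$, then (1.1) has a solution $g\in C(\overline{\mathbb R};\mathcal G^{\lambda'})$ with $g(t_0)=a$ and $\sup_t\|g(t)\|_{\lambda'}\le C\|a\|_\lambda$. Every solution in $C(J;\mathcal G^{\lambda'})$ that equals $a$ at $t_0\in J$ coincides with $g$ on $J$.*

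*(b) If $g,\tilde g\in C(J;\mathcal G^\lambda)$ are solutions whose $\mathcal G^\lambda$ norms are at most $\kappa$ on $J$, then*
$$\|g(t)-\tilde g(t)\|_{\lambda'}\le C\|g(s)-\tilde g(s)\|_\lambda\qquad\text{for all }s,t\in J.$$

*(c) A solution as in (b) satisfies*
$$\|\rho(t)\|_{\lambda'}+\|\partial_tg(t)\|_{\lambda'}\le C\langle t\rangle e^{-(\lambda-\lambda')\langle t\rangle^{1/3}}\|g(t)\|_\lambda .$$

*Proof that Theorem B implies Theorem A.* Apply (a) with $(\lambda,\lambda')=(\lambda_0,\frac78\lambda_0)$ and $t_0=0$, $+\infty$ or $-\infty$. This gives the solutions and their limits. Uniqueness in the stated classes is (a) with $\lambda'=\frac34\lambda_0$ or $\frac12\lambda_0$.

Part (c) with the pair $(\frac78\lambda_0,\frac12\lambda_0)$ bounds $\rho$ and $\partial_tg$ by a constant times $\|a\|_{\lambda_0}\langle t\rangle e^{-3\lambda_0\langle t\rangle^{1/3}/8}$. Integrating $\partial_t g$ over $[t,\infty)$ gives (1.3).

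The upper Lipschitz bounds follow from (b) with the pair $(\frac78\lambda_0,\frac34\lambda_0)$. The lower bounds follow from (b) with the two times exchanged, using the pairs $(\frac34\lambda_0,\frac12\lambda_0)$ and $(\frac12\lambda_0,\frac14\lambda_0)$. Finally, take $\bar\kappa$ small enough for these finitely many applications and for $C\le1/\bar\kappa$. ∎

### 1.3 Previous work, and what is new

Mouhot and Villani [MV] proved nonlinear Landau damping for analytic and nearly analytic data, and predicted the critical exponent $1/3$. Bedrossian, Masmoudi and Mouhot [BMM] reached every Gevrey exponent above $1/3$. Grenier, Nguyen and Rodnianski [GNR] simplified that proof. The version in [B2] is described in [B3] as the simplest known. The final state problem above the endpoint is treated in [BCGIR]. For obstructions at lower regularity, see [B1, Lu].

The endpoint, Theorem A, is due to [IPWW]. I know of no other proof of it.

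The contribution of this paper is the proof. It replaces the main steps of [IPWW] as follows.

| Step | In [IPWW] | Here |
|---|---|---|
| Weights | Two families, forward and backward | One formula on all of $\overline{\mathbb R}$, whose fixed-time properties follow from concavity |
| Echoes | Kernel integrals estimated in three steps with subcases, once for each time direction | One pointwise inequality (Lemma 2) |
| Linear theory | Gevrey bounds on all derivatives of the resolvent symbol, by Faà di Bruno's formula | A small perturbation of an invertible operator on $L^2$ (Lemma 4) |
| Closing the estimates | Two bootstraps, with interpolation between an energy and a $Z$-norm | One contraction |
| Constructing solutions | Nonlinear local theory, continuation, and a limit of finite-time problems | The same contraction, for any $t_0\in\overline{\mathbb R}$ |

The separate pointwise assumptions on $\hat M$ and $\nabla\hat M$ made in [IPWW] are not needed.

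Several ideas are borrowed. That the weight should lose regularity at frequency $r$ around time $r^{2/3}$ is the key insight of [IPWW]. The Volterra equation and the echo mechanism are as in [MV]. The commutator estimate with a decreasing radius comes from [LO, BMM]. A polynomial time factor in the density norm appears in [GNR], and an offset of one derivative between density and profile appears in [B2, BCGIR]. Fixed point constructions for the final state problem go back to [CM]. The conjugation in Lemma 4 is in the spirit of [CT].

No result from these papers is used below. Beyond elementary analysis, we use only the Sobolev embedding and the Paley–Wiener theorem.

## 2. The weight

Fix $\lambda'<\lambda$ and set $\delta=(\lambda-\lambda')/20$. Implicit constants depend only on $d,\lambda,\lambda',B,\vartheta$, and on the exponent $n$ where one appears. They never depend on times.

For $t\in\mathbb R$ and $r\ge0$, define the rate at which regularity is lost:
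$$\mu(t,r)=\frac{r^{1/3}}{\langle t\rangle^{2}}+\min\Big\{\frac1{\langle t\rangle^{1/2}},\ \frac{r^{1/2}}{\langle t\rangle^{5/4}}\Big\}.$$

The first term pays for transport and the second for echoes. As motivation, an echo from mode $k+1$ to mode $k$ near time $t$ lasts about $t/k$ and amplifies the field by about $t/k^2$. When $t\ge k^2$ and $r=tk$, the integral of the second term over this period is about $(t/k^2)^{1/4}$. Its exponential beats the amplification.

Splitting the integral at $|t|=r^{2/3}$ gives
$$\int_{\mathbb R}\mu(t,r)\,dt\le(\pi+4+8)\,r^{1/3}\le16\,r^{1/3}.$$
With $\nu^-=\lambda'+\delta$ and $\nu^+=\lambda'+2\delta$, define
$$A^\pm(t,p)=\exp\Big(\nu^\pm\langle p\rangle^{1/3}+\delta\int_t^\infty\mu(\tau,\langle p\rangle)\,d\tau\Big),\qquad t\in\overline{\mathbb R}.$$
These weights decrease in $t$ and satisfy
$$e^{(\lambda'+\delta)\langle p\rangle^{1/3}}\le A^-\le A^+\le e^{(\lambda-2\delta)\langle p\rangle^{1/3}},\qquad \langle p\rangle A^-\lesssim A^+. \tag{2.1}$$
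Solutions will be measured with $A^+$ and differences with $A^-$. Until Section 5, $A$ denotes either one.

We will use the convolution bound
$$\Big\|\sum_{l\ne0}\frac{|e_l|\,|u(p-q_l(t))|}{\min(\langle l\rangle,\langle k-l\rangle)^{d}}\Big\|_{L^2_p}\lesssim\|e\|_{\ell^2}\|u\|_{L^2}. \tag{2.2}$$
To prove it, take the $L^2_\xi$ norm inside the sum. Then use $\ell^1*\ell^2\subset\ell^2$ and the fact that multiplication by $\langle\cdot\rangle^{-d}$ maps $\ell^2(\mathbb Z^d)$ to $\ell^1(\mathbb Z^d)$.

**Lemma 1.** *Let $W$ be one of $A^\pm(t,\cdot)$, $e^{\lambda\langle\cdot\rangle^{1/3}}$, $e^{\lambda'\langle\cdot\rangle^{1/3}}$. If $p=q+z$, $m=\min(\langle q\rangle,\langle z\rangle)$ and $n\ge0$, then*
$$W(p)\lesssim m^{-n}\,W(q)W(z), \tag{2.3}$$
$$\langle z\rangle\,|W(p)-W(z)|\lesssim m^{-n}\langle p\rangle^{1/6}\langle z\rangle^{1/6}\,W(q)W(z). \tag{2.4}$$
*Moreover,*
$$\sum_k\sup_\xi|W\hat h(k,\xi)|^2\lesssim\|h\|_W^2, \tag{2.5}$$
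$$\|E(t,x+tv)\,h\|_W\lesssim\|W(q_l(t))E_l(t)\|_{\ell^2_l}\,\|h\|_W. \tag{2.6}$$

*Proof.* Write $W(p)=e^{\Lambda(\langle p\rangle)}$. In each case $\Lambda(r)\le r^{1/3}$. The function $\Lambda(r)-\lambda'r^{1/3}$ is concave, nondecreasing and zero at $r=0$, so it is subadditive. Also $(x+y)^{1/3}\le x^{1/3}+\frac13y^{1/3}$ for $0\le y\le x$. Hence
$$\max(W(p),W(z))\le e^{\Lambda(\langle q\rangle+\langle z\rangle)}\le e^{-\frac23\lambda'm^{1/3}}W(q)W(z).$$
This gives (2.3).

Since $\Lambda$ increases and $\Lambda(r)/r$ decreases,
$$|\Lambda(r')-\Lambda(r)|\le\frac{\Lambda(r)}r|r'-r|\le r^{-2/3}|r'-r|\qquad(r,r'>0).$$
Therefore
$$\frac{\langle z\rangle|W(p)-W(z)|}{\max(W(p),W(z))}\le\min\big(\langle z\rangle,\langle z\rangle^{1/3}\langle q\rangle\big)\le m\langle z\rangle^{1/3}.$$
As $\langle z\rangle\le2m\langle p\rangle$, this gives (2.4).

By (2.3), $W$ varies by a bounded factor on each unit ball in $\xi$. So (2.5) follows from the embedding $H^{d'}\subset L^\infty$ on such balls.

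Finally, the Fourier transform of $E(t,x+tv)h$ is $\sum_lE_l\hat h(p-q_l(t))$. Thus (2.6) follows from (2.3) and (2.2), applied to each $\partial_\xi^\alpha\hat h$. ∎

The next lemma is the whole analysis of echoes.

**Lemma 2.** *Let $s\le t$ be real and $k,l\in\mathbb Z^d\setminus\{0\}$. Put*
$$r=\langle q_k(t)\rangle,\qquad D=\int_s^t\mu(\tau,r)\,d\tau,\qquad Z=\langle q_k(t)-q_l(s)\rangle .$$
*Then*
$$(t-s)\frac{\langle t\rangle^3}{\langle s\rangle^3}\,e^{-\delta D}\lesssim\min\big\{\langle s\rangle^{22},\ |l|Z^9\big\}. \tag{2.7}$$

*Proof. First bound.* If $t\le s+1$, then $\langle t\rangle\le2\langle s\rangle$. Otherwise, integrating the first term of $\mu$ over $[s,s+1]$ gives $D\ge\langle t\rangle^{1/3}/(4\langle s\rangle^2)$. In both cases $\langle t\rangle\lesssim\langle s\rangle^6(1+D)^3$. Since $t-s\le\langle t\rangle\langle s\rangle$, the left side of (2.7) is at most
$$\langle t\rangle^4\langle s\rangle^{-2}e^{-\delta D}\lesssim\langle s\rangle^{22}.$$

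*Second bound.* We have $|l|\le|k|+Z\le2Z|k|$ and $|k|\langle t\rangle\le|l|\langle s\rangle+Z$. The same inequalities hold with $(k,t)$ and $(l,s)$ exchanged. Thus
$$|k|\le2Z|l|,\qquad\langle t\rangle\le3Z\langle s\rangle,\qquad\langle s\rangle\le3Z\langle t\rangle. \tag{2.8}$$
It therefore suffices to show that $u=(t-s)/|k|$ satisfies $u\lesssim Z^5(1+D)^4$. We may assume $u\ge1$. Consider the identity
$$s(k-l)=(tk-sl)-(t-s)k .$$
If $k=l$, it gives $u\le Z$. If $k\ne l$, it gives $|s|\le Z+u|k|^2$. In that case, for every $\tau\in[s,t]$,
$$\langle\tau\rangle\le1+|s|+(t-s)\le4Zu|k|^2,\qquad r\ge|k|\langle t\rangle\ge\frac{|k|\langle\tau\rangle}{3Z},$$
where the last step uses (2.8). Consequently
$$\mu(\tau,r)\gtrsim\min\big\{\langle\tau\rangle^{-1/2},\ Z^{-1/2}|k|^{1/2}\langle\tau\rangle^{-3/4}\big\}\gtrsim Z^{-5/4}u^{-3/4}|k|^{-1}.$$
The interval $[s,t]$ has length $u|k|$, so $D\gtrsim Z^{-5/4}u^{1/4}$. That is, $u\lesssim Z^5D^4$. ∎

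## 3. Estimates for the field

Fix $I=[t_0,t_1]$ with $-\infty\le t_0<t_1\le\infty$, and define
$$\|h\|_X=\sup_{t\in I}\|h(t)\|_{A(t)},\qquad
\|\rho\|_Y=\Big\|\sup_{t\in I\cap\mathbb R}\ \langle t\rangle^3A(t,q_k(t))\frac{|\rho_k(t)|}{|k|}\Big\|_{\ell^2(k\ne0)} .$$
Let $Y$ be the real Banach space of families of continuous functions with $\rho_{-k}=\overline{\rho_k}$ and finite norm. This norm measures the electric field:
$$\|A(t,q_l(t))E_l(t)\|_{\ell^2_l}\le\langle t\rangle^{-3}\|\rho\|_Y. \tag{3.1}$$
By (2.5), (2.1) and the bound $\langle t\rangle^3e^{-2\delta\langle q_k(t)\rangle^{1/3}}\lesssim\langle k\rangle^{-d}$, we also have
$$\|\Pi h\|_Y\lesssim\sup_{t\in I}\|h(t)\|_\lambda. \tag{3.2}$$

The equation for the density will involve the operators
$$(\mathcal K\rho)_k(t)=\int_{t_0}^tK_k(t-s)\rho_k(s)\,ds,$$
$$N(\rho,h)_k(t)=-i\sum_{l\ne0}\int_{t_0}^t(t-s)\,k\cdot E_l(s)\;\hat h\big(s,q_k(t)-q_l(s)\big)\,ds .$$
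The factor $k$ in $N$ cancels the factor $1/|k|$ in the norm of $Y$. For this reason the next estimate loses no derivative.

**Lemma 3.** $\|N(\rho,h)\|_Y\lesssim\|\rho\|_Y\|h\|_X$.

*Proof.* Let $y_l$ be the supremum in the definition of $\|\rho\|_Y$, so that $\|y\|_{\ell^2}=\|\rho\|_Y$. Let $b_j(s)=\sup_\xi|A\hat h(s,j,\xi)|$. By (2.5), $\|b(s)\|_{\ell^2}\lesssim\|h\|_X$.

In the notation of Lemma 2, $A(t,q_k(t))=e^{-\delta D}A(s,q_k(t))$. Apply (2.3) at time $s$ with $q=q_l(s)$ and $n=d+24$, and then apply (2.7):
$$\begin{aligned}
\langle t\rangle^3A(t,q_k(t))\frac{|N_k(t)|}{|k|}
&\lesssim\sum_{l\neq0}\int_{t_0}^t(t-s)\frac{\langle t\rangle^3}{\langle s\rangle^3}e^{-\delta D}\Big(\frac1{\langle q_l(s)\rangle^{n}}+\frac1{Z^{n}}\Big)y_l\,b_{k-l}(s)\,ds\\
&\lesssim\sum_{l\ne0}\int_I\Big(\frac1{\langle l\rangle^{d}\langle s\rangle^{2}}+\frac{|l|}{\langle k-l\rangle^{d+1}\langle tk-sl\rangle^{2}}\Big)y_l\,b_{k-l}(s)\,ds .
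\end{aligned}$$
Since $\int_{\mathbb R}|l|\langle tk-sl\rangle^{-2}ds\le\pi$, this is at most a constant times
$$\int_I\sum_{l\ne0}\frac{y_l}{\langle l\rangle^d}\,b_{k-l}(s)\,\frac{ds}{\langle s\rangle^2}+\|h\|_X\sum_{l\ne0}\frac{y_l}{\langle k-l\rangle^{d+1}} .$$
This expression does not depend on $t$. Each sum is a convolution of an $\ell^1$ sequence with an $\ell^2$ sequence, so taking the $\ell^2_k$ norm proves the lemma. ∎

**Lemma 4.** *The operator $1+\mathcal K$ is invertible on $Y$, and $\|(1+\mathcal K)^{-1}\|\lesssim1$.*

*Proof.* Fix $k\ne0$. By (H) and (2.5),
$$|K_k(t)|\le|tk|\,|\hat M(tk)|\lesssim e^{-\lambda(|k|t)^{1/3}}\qquad(t\ge0).$$
The Paley–Wiener theorem [R, Theorem 19.2] says that the Laplace transform, suitably normalized, is an isometry of $L^2(0,\infty)$ onto the Hardy space $H^2(\operatorname{Re}\zeta>0)$. It turns $P:u\mapsto u+K_k*u$ into multiplication by a bounded analytic function, whose modulus is at least $\vartheta$ by (H). So $P$ is invertible on $L^2(0,\infty)$, with $\|P^{-1}\|\le1/\vartheta$.

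For $L>0$ let
$$w(t)=\exp\Big((\lambda-\delta)\big[(L+|k|t)^{1/3}-L^{1/3}\big]\Big).$$
By concavity, $1\le w(t)/w(s)\le w(t-s)$ for $0\le s\le t$. The operator $wPw^{-1}-P$ has kernel $K_k(t-s)\big(w(t)/w(s)-1\big)$. By Young's inequality, its norm on $L^2(0,\infty)$ is at most
$$\int_0^\infty|K_k|(w-1)\,dt\lesssim\int_0^\infty e^{-\lambda y^{1/3}}\Big(e^{(\lambda-\delta)[(L+y)^{1/3}-L^{1/3}]}-1\Big)dy .$$
The last integrand is at most $e^{-\delta y^{1/3}}$ and tends to $0$ as $L\to\infty$. We can therefore fix $L$, independently of $k$, so that $\|wPw^{-1}-P\|\le\vartheta/2$.

By a Neumann series, $wPw^{-1}$ then has an inverse of norm at most $2/\vartheta$. Applying this inverse to $wK_k$ produces a function $\Gamma_k$ with
$$\Gamma_k+K_k*\Gamma_k=K_k,\qquad\|w\Gamma_k\|_{L^2}\lesssim1 .$$
Since $K_{-k}=\overline{K_k}$, also $\Gamma_{-k}=\overline{\Gamma_k}$.

Put $\omega_k(t)=\langle t\rangle^3e^{(\lambda-2\delta)(|k|t)^{1/3}}$. As $w\gtrsim e^{(\lambda-\delta)(|k|t)^{1/3}}$, the Cauchy–Schwarz inequality gives
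$$\int_0^\infty(|K_k|+|\Gamma_k|)\,\omega_k\,dt\lesssim1.$$
On the other hand, $A$ decreases in time, so (2.3) and (2.1) give
$$\langle t\rangle^3A(t,q_k(t))\lesssim\omega_k(t-s)\,\langle s\rangle^3A(s,q_k(s))\qquad(s\le t).$$
Hence $\mathcal K$ is bounded on $Y$, and so is the operator $\Gamma$ defined in the same way from the kernels $\Gamma_k$. Both norms are $\lesssim1$. The equation for $\Gamma_k$ says that $1-\Gamma$ is the inverse of $1+\mathcal K$. ∎

## 4. Transport by a given field

**Lemma 5.** *There is $\eta_0>0$, independent of $I$, with the following property. Let $\|\rho\|_Y\le\eta_0$ and $a\in\mathcal G^\lambda$, and let $F$ be real with $\int_I\|F(t)\|_{A(t)}dt<\infty$. Then*
$$\partial_th+T_\rho h=F,\qquad h(t_0)=a$$
*has a unique solution $h\in C(I;\mathcal G^{\lambda'})$, and*
$$\|h\|_X\le\|a\|_\lambda+2\int_I\|F(t)\|_{A(t)}\,dt. \tag{4.1}$$

*Proof. Step 1: difference quotients.* For $0<\varepsilon\le1$ let $\chi(y)=(\varepsilon^{-1}\sin\varepsilon y_j)_{1\le j\le d}$. Then $|\chi(y)|\le|y|$ and $|\chi(y)-y|\le\varepsilon|y|^2$. All derivatives of $\chi$ of positive order are bounded uniformly in $\varepsilon$.

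Define $T^\varepsilon$ by replacing $\xi-tk$ with $\chi(\xi-tk)$ in the first formula of (1.2). The shifts $p\mapsto p-q_l(t)$ preserve $\xi-tk$. So the Fourier multiplier $i\chi(\xi-tk)$ commutes with multiplication by the real function $E(t,x+tv)$, and $T^\varepsilon$ is skew-adjoint on $L^2$. It preserves real functions because $\chi$ is odd.

By (2.6) and (3.1), $\|T^\varepsilon h\|_{A(t)}\lesssim\varepsilon^{-1}\langle t\rangle^{-3}\|h\|_{A(t)}$. Since $A$ decreases in $t$, Picard iteration for the linear equation
$$\partial_th^\varepsilon+T^\varepsilon h^\varepsilon=F,\qquad h^\varepsilon(t_0)=a$$
converges in the $X$ norm on all of $I$.

*Step 2: the energy estimate.* Put $u_\alpha=A\,\partial_\xi^\alpha\hat h^\varepsilon$ and $U^2=\sum_{|\alpha|\le d'}|u_\alpha|^2$. Letting $T^\varepsilon$ act on the Fourier side, we have
$$\partial_tu_\alpha+\delta\mu(t,\langle p\rangle)u_\alpha+T^\varepsilon u_\alpha=A\partial_\xi^\alpha\hat F+R_\alpha,\qquad R_\alpha=[T^\varepsilon,A\partial_\xi^\alpha]\hat h^\varepsilon. \tag{4.2}$$
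Write $z=p-q_l(t)$, so that $|\xi-tk|\le\langle t\rangle\langle z\rangle$. The Leibniz rule, followed by (2.3) and (2.4), gives
$$\begin{aligned}
|R_\alpha(p)|&\lesssim\sum_{l\ne0}|E_l|\Big(\langle t\rangle\langle z\rangle|A(p)-A(z)|+A(p)\Big)\frac{U(z)}{A(z)}\\
&\lesssim\langle t\rangle\langle p\rangle^{1/6}\sum_{l\ne0}\frac{A(q_l)|E_l|\;\langle z\rangle^{1/6}U(z)}{\min(\langle l\rangle,\langle k-l\rangle)^d},
\end{aligned}$$
uniformly in $\varepsilon$. By (2.2) and (3.1), if $\eta_0$ is small enough,
$$\sum_\alpha\int|R_\alpha||u_\alpha|\,dp\le C\eta_0\langle t\rangle^{-2}\int\langle p\rangle^{1/3}U^2\,dp\le\delta\int\mu U^2\,dp. \tag{4.3}$$

Multiply (4.2) by $\overline{u_\alpha}$, take real parts, and integrate first in $t$ and then in $p$. This is legitimate: for fixed $\varepsilon$, the functions $T^\varepsilon u_\alpha$, $R_\alpha$ and $A\partial_\xi^\alpha\hat F$ lie in $L^1_tL^2_p$, and the term containing $\mu$ is nonnegative. The term containing $T^\varepsilon$ vanishes, and (4.3) absorbs the commutator. Summing over $\alpha$ gives
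$$\|h^\varepsilon\|_X^2\le\|a\|_\lambda^2+2\|h^\varepsilon\|_X\int_I\|F\|_{A(t)}\,dt.$$
So $h^\varepsilon$ satisfies (4.1).

*Step 3: the limit.* By (3.1) and (2.1), $\sum_l|E_l(t)|\lesssim\langle t\rangle^{-4}$. Hence
$$\|(T^\varepsilon-T_\rho)h^\varepsilon\|_{L^2}\lesssim\varepsilon\langle t\rangle^{-2}\|h^\varepsilon\|_X .$$
Thus $h^\varepsilon$ solves the original equation up to an error $O(\varepsilon)$ in $L^1(I;L^2)$. Since $T_\rho$ is a real divergence-free vector field, the $L^2$ energy identity shows that $h^\varepsilon$ is Cauchy in $C(I;L^2)$. The same identity gives uniqueness.

The limit $h$ solves the equation, and satisfies (4.1) by weak lower semicontinuity. Finally, (2.6), (3.1) and (2.1) give $\|T_\rho h\|_{\lambda'}\lesssim\langle t\rangle^{-2}\|h\|_X$. Therefore $\partial_th\in L^1(I;\mathcal G^{\lambda'})$ and $h\in C(I;\mathcal G^{\lambda'})$. ∎

## 5. Proof of Theorem B

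The substitution $g(t,x,v)\mapsto g(-t,-x,v)$ preserves equation (1.1), with the same $M$, and preserves every norm $\|\cdot\|_\lambda$. It therefore suffices to prove existence and (b) forward in time, on an interval $I=[t_0,t_1]\subset\overline{\mathbb R}$. Write $X^\pm,Y^\pm$ for the norms built from $A^\pm$.

**The map.** Let $0<\eta\le\min(\eta_0,1)$ and $\mathcal B=\{\rho:\|\rho\|_{Y^+}\le\eta\}$. By Fatou's lemma, $\mathcal B$ is complete for the $Y^-$ distance.

For $\rho\in\mathcal B$ and $\|a\|_\lambda\le\eta$, let $g=g[a,\rho]$ solve the linear problem
$$\partial_tg+T_\rho g=-T_\rho M,\qquad g(t_0)=a .$$
By (2.6), (3.1) and (H), $\|T_\rho M\|_{A^+(t)}\lesssim\langle t\rangle^{-3}\|\rho\|_{Y^+}$. So Lemma 5 applies and gives
$$\|g\|_{X^+}\lesssim\|a\|_\lambda+\|\rho\|_{Y^+}\lesssim\eta. \tag{5.1}$$
Integrate the equation from $t_0$ to $t$ and evaluate its Fourier transform at $q_k(t)$. By (1.2),
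$$\Pi g=\Pi a-\mathcal K\rho+N(\rho,g).$$
In particular, $N(\rho,g)$ is continuous in $t$. Moreover, $\Pi g=\rho$ holds if and only if $\rho$ is a fixed point of
$$\Phi_a(\rho)=(1+\mathcal K)^{-1}\big(\Pi a+N(\rho,g[a,\rho])\big).$$

**Two estimates.** Lemmas 3 and 4, together with (3.2) and (5.1), give
$$\|\Phi_a(\rho)\|_{Y^+}\le C_1\|a\|_\lambda+C_1\eta\|\rho\|_{Y^+}. \tag{5.2}$$

Let $\tilde g=g[\tilde a,\tilde\rho]$ come from a second such pair. Then
$$(\partial_t+T_\rho)(g-\tilde g)=-T_{\rho-\tilde\rho}(M+\tilde g).$$
By (2.1), (5.1) and (H), $\|(\nabla_v-t\nabla_x)(M+\tilde g)\|_{A^-(t)}\lesssim\langle t\rangle$. By (2.6) and (3.1), the right side of the equation thus has $A^-(t)$ norm $\lesssim\langle t\rangle^{-2}\|\rho-\tilde\rho\|_{Y^-}$. Lemma 5 with the weight $A^-$ yields
$$\|g-\tilde g\|_{X^-}\lesssim\|a-\tilde a\|_\lambda+\|\rho-\tilde\rho\|_{Y^-}. \tag{5.3}$$
Since $N(\rho,g)-N(\tilde\rho,\tilde g)=N(\rho-\tilde\rho,g)+N(\tilde\rho,g-\tilde g)$, Lemmas 3 and 4 with the weight $A^-$ give
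$$\|\Phi_a(\rho)-\Phi_{\tilde a}(\tilde\rho)\|_{Y^-}\le C_1\|a-\tilde a\|_\lambda+C_1\eta\|\rho-\tilde\rho\|_{Y^-}. \tag{5.4}$$

Here $C_1\ge1$ is independent of $\eta$ and $I$, and we take it at least as large as the constant in (3.2). Fix $\eta$ with $C_1\eta\le\frac12$, and let $\kappa\le\eta/(2C_1)$.

**Existence in (a).** Take $t_1=\infty$ and $\|a\|_\lambda\le\kappa$. By (5.2), $\Phi_a$ maps $\mathcal B$ to itself. By (5.4), it is a contraction. Its fixed point satisfies $\|\rho\|_{Y^+}\le2C_1\|a\|_\lambda$, again by (5.2). Then $g[a,\rho]\in C(I;\mathcal G^{\lambda'})$ solves (1.1), and (5.1) gives the required bound.

**Part (b).** Let $s<t$, and take $I=[s,t]$, $a=g(s)$ and $\tilde a=\tilde g(s)$. By (3.2), $\rho=\Pi g$ and $\tilde\rho=\Pi\tilde g$ lie in $\mathcal B$. The uniqueness in Lemma 5 gives $g=g[a,\rho]$ and $\tilde g=g[\tilde a,\tilde\rho]$. So $\rho$ and $\tilde\rho$ are fixed points of $\Phi_a$ and $\Phi_{\tilde a}$. Now (5.4) gives $\|\rho-\tilde\rho\|_{Y^-}\le2C_1\|a-\tilde a\|_\lambda$, and (5.3) gives (b).

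**Uniqueness in (a).** Part (b) is now proved for every pair of radii. Let $\kappa'$ be its threshold for the pair $(\lambda',\lambda'/2)$. Decrease $\kappa$ so that the solution constructed above satisfies $\sup_t\|g(t)\|_{\lambda'}<\kappa'$.

Let $\tilde g\in C(J;\mathcal G^{\lambda'})$ be any solution, not assumed small, with $\tilde g(t_0)=a$. The set of times in $J$ at which $\tilde g=g$ is closed and contains $t_0$. Near any such time, finite or infinite, both solutions have $\mathcal G^{\lambda'}$ norm below $\kappa'$. By (b), the set is therefore also open, so it equals $J$.

**Part (c).** Since $\langle q_k(t)\rangle\ge\langle t\rangle$ for $k\ne0$, (2.5) gives
$$\big\|e^{\lambda'\langle q_k(t)\rangle^{1/3}}\rho_k(t)\big\|_{\ell^2_k}\lesssim e^{-(\lambda-\lambda')\langle t\rangle^{1/3}}\|g(t)\|_\lambda .$$
This bounds $\|\rho(t)\|_{\lambda'}$. It also bounds $\partial_tg=-T_\rho(M+g)$, by (2.6) and the estimate $\|(\nabla_v-t\nabla_x)(M+g)\|_{\lambda'}\lesssim\langle t\rangle$.

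This proves Theorem B, and with it Theorem A. ∎
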